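\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Co}[Th]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^2}
\newcommand{\Dif}{\operatorname{Diff}}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\hq}{/\!\!/}
\newcommand{\oH}{\overline{H}}

\begin{document}

\title[Stability ranges for non-orientable surfaces]{Stability ranges for the mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, after inverting 2, the $i$th homology of the mapping class group of a non-orientable surface of genus $n$ is stable for $n\ge 2i+3$. The best previous bound was roughly $n\ge 3i$. We also determine the optimal integral range: the $i$th relative homology group of the stabilization from genus $n$ to genus $n+1$ vanishes for $n>3i$, and is a non-zero finite 2-group for $n=3i$, for every $i\ge 1$.
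\end{abstract}

\maketitle

\section{Introduction}

Harer \cite{Har85} proved that the homology of the mapping class group of an orientable surface is independent of the genus in a range of degrees. After improvements by several authors \cite{Bol12,RW16,GKRW19}, that range is essentially optimal, even rationally, because of Morita's relations among the tautological classes \cite{Mor03}. For non-orientable surfaces, stability was proved by Wahl \cite{Wah08}, who also identified the stable homology. The range was later improved by Randal-Williams \cite{RW16}, to one that matches the orientable range when a handle is counted as two crosscaps.

In this paper we show that the true range in the non-orientable case depends on the coefficients. Integrally, the slope found by Randal-Williams is optimal. The classes responsible for this are 2-torsion, and away from 2 the homology stabilizes faster than it does for orientable surfaces.

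\medskip

To state the results, write $S_{n,r}$ for the non-orientable surface of genus $n\ge1$ with $r$ boundary components and $\M_{n,r}$ for its mapping class group relative to the boundary. Attaching a crosscap, a pair of pants or a disc gives homomorphisms
$$\al:\M_{n,r}\to\M_{n+1,r},\qquad \beta:\M_{n,r}\to\M_{n,r+1},\qquad \delta:\M_{n,r}\to\M_{n,r-1}$$
for $r\ge 1$. We write $\al_i,\beta_i,\delta_i$ for the maps induced on $H_i$.

\begin{Th}[Stability away from 2]\label{main}
For any $r\ge1$,

{\rm (1)} $\al_i:H_i(\M_{n,r};\Zh)\to H_i(\M_{n+1,r};\Zh)$ is surjective for $n\ge 2i+1$ and bijective for $n\ge 2i+3$.

{\rm (2)} $\beta_i:H_i(\M_{n,r};\Zh)\to H_i(\M_{n,r+1};\Zh)$ is bijective for $n\ge 2i+2$.

{\rm (3)} $\delta_i:H_i(\M_{n,1};\Zh)\to H_i(\M_{n,0};\Zh)$ is surjective for $n\ge 2i$ and bijective for $n\ge 2i+2$.
\end{Th}

\begin{Th}[The integral range]\label{integral}
For any $r\ge1$ and $i\ge 1$,

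{\rm (1)} $H_i(\M_{n+1,r},\M_{n,r};\Z)$ is zero for $n\ge 3i+1$, and is a non-zero finite $2$-group for $n=3i$.

{\rm (2)} $\beta_i:H_i(\M_{n,r};\Z)\to H_i(\M_{n,r+1};\Z)$ is bijective for $n\ge 3i+2$.

{\rm (3)} $\delta_i:H_i(\M_{n,1};\Z)\to H_i(\M_{n,0};\Z)$ is surjective for $n\ge 3i-1$ and bijective for $n\ge 3i+2$.

\noindent Neither {\rm (2)} nor {\rm (3)} holds with a bound $n\ge ci+c'$ with $c<3$.
\end{Th}

As in \cite{Wah08}, we call $c$ the \emph{slope} of a bound $n\ge ci+c'$. Wahl's theorem has slope 4, and that of Randal-Williams has slope 3. Vistrup \cite{Vis21} improved the constant for stabilization by handles and proved a secondary stability theorem, again with slope 3. To our knowledge no smaller slope was known, even rationally.

The new part of Theorem~\ref{integral} is its sharpness. For $i=1,2$, non-vanishing in (1) can be read from the computations of $H_1$ by Korkmaz and Stukow \cite{Kor98,Stu10}. The vanishing statements are, up to additive constants, due to Randal-Williams. We reprove them because they come from the same argument as Theorem~\ref{main} and because the constant matters here. The bound for $\al$ stated in Section~1.4 of the arXiv version of \cite{RW16} is smaller than ours by one. It has to be corrected by that amount, as one already sees from $H_1(\M_{6,1})=(\Z/2)^2$ and $H_1(\M_{7,1})=\Z/2$.

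Wahl showed that the stable group $\M_\infty$ has rational cohomology $\QQ[\zeta_1,\zeta_2,\dots]$, with $\zeta_k$ in degree $4k$. Theorem~\ref{main} thus gives:

\begin{Co}
For any $r\ge 0$, the ring $H^*(\M_{n,r};\QQ)$ agrees with $\QQ[\zeta_1,\zeta_2,\dots]$ in degrees at most $(n-3)/2$.
\end{Co}

We do not determine the optimal slope away from 2. It is at most $2$ by Theorem~\ref{main}, and at least $3/2$ by Proposition~\ref{rational}.

\medskip

The proof of Theorem~\ref{main} uses Wahl's complex of 1-sided arcs. Cutting along $p+1$ arcs lowers the genus by at most $2p+1$, whereas slope 2 allows only $2p$. For each $p\ge1$ exactly one orbit of simplices violates this bound, and we cancel it against a single orbit of $(p+1)$-simplices. The relevant differential is an isomorphism for $p\ge2$, and twice an isomorphism for $p=1$. To see this we strengthen the induction: homology that depends on $j$ additional boundary components vanishes in $j/2$ additional degrees.

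For Theorem~\ref{integral}, we construct rational unstable classes with coefficients twisted by a sign character, as powers of a non-orientable version of the extended Johnson class. This follows Morita's method of producing relations \cite{Mor03}. The sign disappears modulo 2.

Section~2 describes the orbits of arc systems, and Section~3 sets up the groups used in the induction. Section~4 contains the spectral sequence argument, and Section~5 treats closed surfaces. Section~6 constructs the unstable classes.

\section{1-sided arcs}

Surfaces are compact and connected. We write $\Dif(S)$ for the group of diffeomorphisms of $S$ that are the identity near $\del S$, and $\M(S)=\pi_0\Dif(S)$. The components of $\Dif(S)$ are contractible if $\del S\neq\varnothing$, or if $S$ is closed and non-orientable of genus at least 3 \cite{EE69,ES70,Gra73}.

Let $S$ be non-orientable of genus $n$, with a base point in a boundary component $\del_0S$. Let $X(S)$ be the complex denoted $\mathcal G(S,\overrightarrow p)$ in \cite{Wah08}. Its $p$-simplices are isotopy classes of systems of $p+1$ one-sided arcs which have both ends at the base point, are otherwise disjoint, and have connected non-orientable complement.

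\begin{thm}[{\cite[Thm.~3.3]{Wah08}}]\label{conn}
$X(S)$ is $(n-3)$-connected.
\end{thm}

Reading the ends of the arcs of a simplex $\s$ from left to right at the base point gives a word in which every letter occurs twice. We call it the \emph{word} of $\s$, and consider it up to renaming the letters. Ordering the arcs by first occurrence makes $X(S)$ a semi-simplicial set.

A regular neighborhood $N_\s$ of an arc system is a disc with $p+1$ twisted bands. Let $S_\s$ be the closure of $S\setminus N_\s$, and let $\del_0S_\s$ be its boundary component which meets $\del_0S$. The mod 2 intersection matrix of $N_\s$ has ones on the diagonal. Its entry at two distinct letters $a,b$ is one exactly when they are interlaced, that is, occur in the order $abab$ or $baba$. If this matrix has nullity $\nu$, then $N_\s$ has $\nu+1$ boundary circles, so $S_\s$ has $\nu$ more boundary components than $S$. Comparing Euler characteristics, $S_\s$ has genus $n-k(\s)$, where
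$$k(\s)=p+1+\nu$$
depends only on the word.

\begin{lem}[{\cite[Prop.~4.1 and its proof]{Wah08}}]\label{orbits}
The $\M(S)$-orbits of simplices of $X(S)$ correspond bijectively to the words with $k\le n-1$. The stabilizer of $\s$ is $\M(S_\s)$.
\end{lem}

We will use two families of words, defined for $p\ge1$:
$$w_p=a_0a_1\cdots a_p\,a_0a_1\cdots a_p,\qquad v_p=c\,a_0\,c\,a_1\cdots a_p\,a_0a_1\cdots a_p .$$

\begin{lem}\label{words}
{\rm (a)} Every $p$-simplex has $k\le 2p+1$. For $p\ge1$, equality holds if and only if its word is $w_p$, and then $\nu=p$.

{\rm (b)} The word $v_p$ has $k=2p+1$ and $\nu=p-1$. If $\rho$ has word $v_p$, its faces with word $w_p$ are $d_0\rho$ alone when $p\ge2$, and $d_0\rho$ and $d_2\rho$ when $p=1$.
\end{lem}

\begin{proof}
The intersection matrix has rank at least one, so $\nu\le p$. Since its diagonal entries are ones, the rank is one exactly when all entries are ones. This says that any two letters are interlaced, which characterizes $w_p$.

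The matrix of $v_p$ has three distinct rows, $(1,1,0,\dots,0)$, $(1,1,1,\dots,1)$ and $(0,1,1,\dots,1)$. They are independent, so $\nu=p-1$. The non-interlaced pairs are $\{c,a_l\}$ for $1\le l\le p$. Deleting one letter removes all of them only if that letter is $c$, or if $p=1$ and it is $a_1$.
\end{proof}

\section{Additional boundary components}

In Sections 3--5, homology has coefficients in $A=\Z$ or $A=\Zh$. We isolate the part of the homology that depends on each of a given set of boundary components. The device of commuting idempotents, and the bound in Lemma~\ref{config}, are modelled on the treatment of configuration spaces by Church, Ellenberg and Farb \cite{CEF15}.

Let $S$ be as in Section~2 and let $J$ be a finite set. Choose disjoint open intervals $L_i\subset\del_0S$, for $i\in J$, away from the base point. Let $C_J(S)$ be the space of tuples of distinct points $x_i\in\operatorname{int}(S)\cup L_i$, each with a frame of its tangent space. It is homotopy equivalent to the usual framed configuration space, and it is connected because $S$ is non-orientable.

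Let $\eps_i:C_J(S)\to C_J(S)$ replace the $i$th framed point by a fixed framed point of $L_i$. The maps $\eps_i$ are commuting idempotents, and they commute with $\Dif(S)$. Whenever they act on a homology group $H$, we call
$$\oH=\bigcap_{i\in J}\ker\eps_i=\prod_{i\in J}(1-\eps_i)H$$
its \emph{reduced part}. Taking reduced parts is exact, so it can be applied to long exact sequences and to spectral sequences.

\begin{lem}\label{config}
$\oH_d(C_J(S))=0$ for $d<|J|/2$.
\end{lem}

\begin{proof}
We use induction on $j=|J|$, for all $S$ at once. The cases $j\le 1$ are clear. Fix $i\in J$ and let $P=C_{J\setminus i}(S)\times C_{\{i\}}(S)$. By induction and the K\"unneth formula, $\oH_d(P)=0$ for $d<(j-1)/2+1$. It therefore suffices to show that $\oH_{d+1}(P,C_J(S))=0$ for $d<j/2$.

The complement of $C_J(S)$ in $P$ is the disjoint union of the closed submanifolds $Z_l=\{x_i=x_l\}$, for $l\neq i$. Each has codimension 2, with normal bundle trivialized by the $i$th frame. Hence
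$$H_{d+1}(P,C_J(S))\cong\bigoplus_{l\ne i}H_{d-1}(Z_l),$$
and the projection to the $l$th summand commutes with $\eps_m$ for $m\ne i,l$. The space $Z_l$ fibers over the space of pairs of frames at a common interior point $x$. The fiber is $C_{J\setminus\{i,l\}}(S\setminus x)$, and these $\eps_m$ act fiberwise. By induction and the Serre spectral sequence, their common kernel on $H_{d-1}(Z_l)$ is zero when $d-1<(j-2)/2$.
\end{proof}

Set $B_J(S)=C_J(S)\hq\Dif(S)$, the Borel construction. If $n\ge2$, write $S=S^-\natural M$ as a boundary connected sum along $\del_0S$, where $M$ is a M\"obius band and $S^-$ is non-orientable. We take $M$ disjoint from the base point and the intervals $L_i$. By Lemma~\ref{orbits} for vertices, such a decomposition is unique up to diffeomorphism. Define
$$R_d(S,J)=\begin{cases}\oH_d(B_J(S),B_J(S^-))&\text{if } n\ge2,\\ \oH_d(B_J(S))&\text{if } n=1.\end{cases}$$

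These groups can be described in terms of mapping class groups. Let $S_J$ be $S$ with $|J|$ open discs removed. Then $B_J(S)\simeq B\M(S_J)$, and forgetting the $i$th point corresponds to capping the $i$th new boundary component with a disc. As $\eps_i$ is this forgetful map followed by a section of it, the two maps have the same kernel in homology. So for $n\ge2$, the group $R_d(S,J)$ consists of the elements of $H_d(\M(S_J),\M(S^-_J))$ killed by each of the $|J|$ capping maps, and likewise for $n=1$. In particular, if $\hat S$ is obtained from $S$ by capping a boundary component other than $\del_0S$, then
\begin{equation}\label{cap}
\ker\big(R_d(S,J)\to R_d(\hat S,J)\big)\cong R_d(\hat S,J\sqcup\{*\}).
\end{equation}

Now suppose $n\ge2$. Call an arc system $\s$ representing a simplex of $X(S)$ \emph{admissible} if either $k(\s)=n-1$, or $\s$ lies in $S^-$ and represents a simplex of $X(S^-)$. By Lemma~\ref{orbits}, every orbit has an admissible representative. In the second case $S_\s=S^-_\s\natural M$, and we set
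$$E_q(\s)=\oH_q\big(C_J(S)\hq\Dif(S_\s),\ C_J(S^-)\hq\Dif(S^-_\s)\big).$$
In the first case $S_\s$ has genus one, and we omit the second space. The inclusion $C_J(S_\s)\subset C_J(S)$ induces a map
$$\phi_\s:R_q(S_\s,J)\to E_q(\s).$$

\begin{lem}\label{onarcs}
Suppose that $R_{q'}(S_\s,J\setminus I)=0$ for all non-empty $I\subset J$ and all $q'\le q-|I|$. Then $\phi_\s$ is surjective.
\end{lem}

\begin{proof}
Filter $C_J(S)$, and likewise $C_J(S^-)$, by the open sets $F_s$ of configurations with at most $s$ points on the arcs of $\s$. The filtration is preserved by $\Dif(S_\s)$ and by the $\eps_i$, and $F_0$ is equivariantly equivalent to $C_J(S_\s)$.

The set $F_s\setminus F_{s-1}$ is the disjoint union, over the subsets $I$ of size $s$, of the submanifolds where exactly the points of $I$ lie on the arcs. These have codimension $s$ and equivariantly trivial normal bundles. The one indexed by $I$ is equivalent to $K_I\times C_{J\setminus I}(S_\s)$, where $K_I$ is the space of framed configurations on the open arcs. The group acts trivially on $K_I$, and $K_I$ has the homotopy type of a disjoint union of tori.

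On the corresponding summand of the homology of the filtration quotient, $\eps_i$ acts as zero if $i\in I$, since it lowers the filtration. If $i\notin I$, it acts through the second factor. By the Thom isomorphism and the K\"unneth formula, the reduced homology in degree $q$ of the $s$th filtration quotient of our pair is
$$\bigoplus_{|I|=s}\ \bigoplus_{t\ge0}H_t(K_I)\otimes R_{q-s-t}(S_\s,J\setminus I).$$
This vanishes for all $s\ge1$ by hypothesis.
\end{proof}

The last lemma of this section is a version of a standard argument; compare \cite{RW16,Wah13}.

\begin{lem}\label{double}
Let $\s$ be an admissible vertex. If $n\ge3$, suppose that $R_{d-1}(-,J)$ vanishes for surfaces of genus $n-2$. Then the map $R_d(S_\s,J)\to R_d(S,J)$ induced by inclusion is zero.
\end{lem}

\begin{proof}
Let $G=\M(S_J)$, $G'=\M(S_J^-)$ and $G''=\M((S_\s)_J)$. Each of $G'$ and $G''$ is the group of the non-orientable complement of a crosscap, and all such subgroups of $G$ are conjugate. So they all map to zero in $H_d(G,G')$. This proves the lemma for $n=2$.

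For $n\ge3$, write $S_J=T\natural M'\natural M$, where $M'$ is a neighborhood of $\s$. Then $G'=\M(T\natural M')$ and $G''=\M(T\natural M)$. The half twist $t\in\M(M'\natural M)$ exchanging the two crosscaps, taken in the appropriate direction, centralizes $H=\M(T)$ and conjugates $G''$ to $G'$.

Let $z\in H_d(G'',H)$, and put $y=\del z\in H_{d-1}(H)$. Apply to a cycle representing $z$ the chain homotopy between the identity and conjugation by $t$. It shows that the image of $z$ in $H_d(G,G')$ is, up to sign, the image of $y\times[t]$ under $H\times\langle t\rangle\to G$.

If $z$ is killed by the capping maps, then so is $y$. When $T$ has genus one, the hypothesis gives $y=0$. Otherwise it shows that $y$ comes from $\M(T^-)$, where $T^-$ is $T$ with a crosscap removed. Then $y\times[t]$ comes from $\M(T^-\natural M'\natural M)$. This subgroup is conjugate to $G'$, so the class vanishes in $H_d(G,G')$.
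\end{proof}

\section{Spectral sequence argument}

The stability statements for surfaces with boundary are the cases $|J|\le1$ of the following theorem.

\begin{thm}\label{key}
Let $\lambda=3$ if $A=\Z$ and $\lambda=2$ if $A=\Zh$. For every non-orientable surface $S$ of genus $n$ with non-empty boundary, and every finite set $J$,
$$R_d(S,J)=0\qquad\text{whenever}\qquad \lambda\big(d-\tfrac12|J|\big)<n-1 .$$
\end{thm}

\begin{proof}
We use induction on $n$. For $n=1$, the statement follows from Lemma~\ref{config} and the Serre spectral sequence of $B_J(S)\to B\Dif(S)$. So let $n\ge2$, put $u=d-\frac12|J|$, and assume $\lambda u<n-1$.

\medskip\noindent\emph{Step 1: the spectral sequence.}
We use the relative spectral sequence of \cite{Vog79}, as in \cite{Wah08}, with configurations inserted. Consider the semi-simplicial space
$$Y_p(S)=\big(C_J(S)\times X(S)_p\big)\hq\Dif(S),$$
augmented over $Y_{-1}(S)=B_J(S)$. The pair $(Y_{-1}(S),|Y_\bullet(S)|)$ fibers over $B\Dif(S)$, with fiber $C_J(S)\times(\operatorname{Cone}X(S),X(S))$. By Theorem~\ref{conn} and Lemma~\ref{config}, the reduced part of its homology vanishes in degrees less than $n-1+\frac12|J|$. The same holds for $S^-$ with $n-1$ in place of $n$. So the spectral sequence
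$$E^1_{p,q}=\oH_q(Y_p(S),Y_p(S^-)),\qquad p\ge-1,$$
has $E^\infty_{p,q}=0$ for $p+q+1<n-1+\frac12|J|$. As $u<n-1$, we get $E^\infty_{-1,d}=0$.

We have $E^1_{-1,d}=R_d(S,J)$. For $p\ge0$, Lemma~\ref{orbits} gives
$$E^1_{p,q}=\bigoplus_\s E_q(\s),$$
with one admissible representative $\s$ for each orbit of $p$-simplices. The differentials into position $(-1,d)$ come from the positions $(p,d-p)$ with $p\ge0$. We will show that they all vanish.

\medskip\noindent\emph{Step 2: the terms of total degree $d$.}
Let $\s$ be an admissible $p$-simplex, let $I\subset J$ have $s$ elements, and let $q'\le d-p-s$. Then $q'-\frac12|J\setminus I|\le u-p-\frac s2$. Since $S_\s$ has genus $n-k(\s)$, the inductive hypothesis gives
\begin{equation}\label{estimate}
R_{q'}(S_\s,J\setminus I)=0\qquad\text{if}\quad \lambda\big(p+\tfrac s2\big)\ge k(\s).
\end{equation}
As $k(\s)\le 2p+1$, this condition holds for all $s\ge1$. By Lemma~\ref{onarcs},
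$$\phi_\s:R_{d-p}(S_\s,J)\to E_{d-p}(\s)$$
is surjective.

For $p=0$, the composite $d^1\phi_\s$ is the map of Lemma~\ref{double}. That lemma applies by induction, because $\lambda(u-1)<n-3$. Hence $d^1:E^1_{0,d}\to E^1_{-1,d}$ is zero.

For $p\ge1$, use \eqref{estimate} with $s=0$. If $\lambda=3$, then $3p\ge2p+1$, so $E^1_{p,d-p}=0$ and the proof is complete. If $\lambda=2$, Lemma~\ref{words}(a) shows that the only summand of $E^1_{p,d-p}$ which can be non-zero is the one with word $w_p$.

\medskip\noindent\emph{Step 3: cancelling the word $w_p$.}
Let $\lambda=2$, $p\ge1$ and $q=d-p$. It remains to show that $d^1:E^1_{p+1,q}\to E^1_{p,q}$ is surjective. We may assume that $w_p$ occurs, that is, $2p+1\le n-1$. Then $v_p$ also occurs. Let $\rho$ be an admissible system with word $v_p$.

Let $\s=d_i\rho$ be a face with word $w_p$. It is admissible, and the inclusion $S_\rho\subset S_\s$ induces
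$$f_i:R_q(S_\rho,J)\to R_q(S_\s,J),\qquad\text{with}\quad d_i\circ\phi_\rho=\phi_\s\circ f_i .$$
We claim that $f_i$ is an isomorphism. The surface $S_\s$ is obtained from $S_\rho$ by attaching a band. By Lemma~\ref{words} it has one more boundary component, so the band splits one boundary circle into two. At least one of the two is not $\del_0S_\s$. Cap it with a disc to get a surface $\hat S_\s$, and let
$$\delta:R_q(S_\s,J)\to R_q(\hat S_\s,J)$$
be the induced map. By \eqref{cap}, its kernel is $R_q(\hat S_\s,J\sqcup\{*\})$. This group is zero by induction, since
$$2\big(q-\tfrac12(|J|+1)\big)=2u-(2p+1)<\big(n-k(\s)\big)-1 .$$
So $\delta$ is injective. On the other hand, $\hat S_\s$ is $S_\rho$ with a disc attached along an arc of its boundary. Hence $\delta f_i$ is an isomorphism, and the claim follows.

Suppose $p\ge2$. By Lemma~\ref{words}(b) and Step 2, all faces of $\rho$ other than $d_0\rho$ land in summands that vanish. Thus $d^1\phi_\rho=\phi_{d_0\rho}f_0$, which is surjective.

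Suppose $p=1$. The two faces with word $w_1$ occur with the same sign:
$$d^1\phi_\rho=\phi_{d_0\rho}f_0+\phi_{d_2\rho}f_2 .$$
By Lemma~\ref{orbits}, there is a diffeomorphism $g$ carrying $d_0\rho$ to $d_2\rho$ and $S_{d_0\rho}$ onto $S_{d_2\rho}$. We take $g\in\Dif(S^-)$ if $n>4$, and $g\in\Dif(S)$ if $n=4$. Then $\phi_{d_0\rho}=\phi_{d_2\rho}\,g_*$.

Each of the surfaces $S_{d_0\rho}$ and $S_{d_2\rho}$ has exactly one boundary component disjoint from $\del S$. This is the one we cap, and $g$ takes the first to the second. The maps $\delta g_*f_0$ and $\delta f_2$ are therefore induced by two embeddings $S_\rho\to\hat S_{d_2\rho}$, each of whose images has as complement a disc attached along an arc. Both are the identity on $S_\rho\cap\del S$, and on $M$ if $n>4$. Keeping these parts fixed, we can isotope them to diffeomorphisms that agree near $\del S_\rho$. The two diffeomorphisms differ by an element of $\Dif(S^-_\rho)$ if $n>4$, and of $\Dif(S_\rho)$ if $n=4$. Such an element acts trivially on $R_q(S_\rho,J)$, as it induces an inner automorphism.

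Hence $\delta g_*f_0=\delta f_2$. Since $\delta$ is injective, $g_*f_0=f_2$, and so
$$d^1\phi_\rho=2\,\phi_{d_2\rho}f_2 .$$
This is surjective because 2 is invertible.

We have shown that $E^2_{p,d-p}=0$ for all $p\ge1$. Together with Step 2, this gives $R_d(S,J)=E^\infty_{-1,d}=0$.
\end{proof}

\begin{proof}[Proof of the stability ranges for $\al$ and $\beta$]
Taking $J=\varnothing$ gives
$$H_i(\M_{n+1,r},\M_{n,r};A)=0\qquad\text{for } n>\lambda i .$$
This is Theorem~\ref{main}(1) and the vanishing statement in Theorem~\ref{integral}(1).

Next let $K_i(n)$ be the kernel of $\delta_i:H_i(\M_{n,r+1})\to H_i(\M_{n,r})$. As $\delta$ is a left inverse of $\beta$, the map $\beta_i$ is bijective if and only if $K_i(n)=0$. Taking $J=\{*\}$ gives an exact sequence
$$R_{i+1}(S_{n+1,r},\{*\})\to K_i(n)\to K_i(n+1).$$
So $K_i(n)\to K_i(n+1)$ is injective for all $n>\lambda(i+\frac12)$. By Wahl's stability theorem \cite{Wah08}, $K_i(n)=0$ for $n\ge4i+3$. Hence $K_i(n)=0$ for all $n>\lambda(i+\frac12)$. This is part (2) of both theorems.
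\end{proof}

\section{Closed surfaces}

We deduce part (3) of Theorems~\ref{main} and \ref{integral} from part (2), by the argument of Randal-Williams \cite[\S11]{RW16}.

For $n\le2$, the only assertion in positive degree is the surjectivity of $\delta_1$, which holds because $\delta$ is surjective. So let $n\ge3$. Consider the semi-simplicial space whose $p$-simplices are the ordered $(p+1)$-tuples of disjointly embedded discs in $S_{n,0}$. Its realization is weakly contractible \cite[\S11]{RW16}. The Borel construction for the action of $\Dif(S_{n,0})$ therefore gives a spectral sequence
$$E^1_{p,q}=H_q(\M_{n,p+1})\ \Longrightarrow\ H_{p+q}(\M_{n,0}).$$
Its face maps cap boundary components, and its edge map is $\delta$.

Let $\beta^p:\M_{n,1}\to\M_{n,p+1}$ be induced by gluing on a sphere with $p+2$ holes. In homology, every face map satisfies $d_j\beta^p=\beta^{p-1}$. Suppose that $\beta_q$ is bijective in genus $n$ for all $r\ge1$. Then the $q$th row of $E^1$ is a constant complex whose differentials are alternately zero and the identity. So $E^2_{p,q}=0$ for $p\ge1$, and $E^2_{0,q}=H_q(\M_{n,1})$.

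It follows that $\delta_i$ is surjective if $\beta_q$ is bijective for all $q\le i-1$, and bijective if $\beta_q$ is bijective for all $q\le i$. Part (2) of each theorem now gives the ranges in part (3). This completes the proof of Theorem~\ref{main}.

\section{Unstable homology}

\subsection{A twisted Johnson class}

Let $\pi:E\to B$ be a smooth bundle whose fiber $F$ is a closed non-orientable surface of genus $n$. Let $\OO$ be the rank one rational local system of orientations of the fibers, so that $\OO\otimes\OO=\QQ$. The groups $H_1(F;\OO)$ form a local system $W$ on $B$ of rank $n-1$. Since $W$ contains an invariant lattice, $\det W=\bigwedge^{n-1}W$ has monodromy in $\{\pm1\}$.

As $H^0(F;\OO)=0$, classes in $H^1(E;\OO\otimes\pi^*W)$ are determined by their restrictions to the fibers, and the identity of $W$ defines a unique class $\iota$. Using cup products and the exterior product on coefficients, we set
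$$\tau=\pi_!(\iota^3)\in H^1(B;\textstyle\bigwedge^3W).$$
A \emph{framed section} $s$ is a fiberwise embedding $B\times D^2\to E$. Bundles with a framed section are classified by $B\M_{n,1}$. The framing trivializes $\OO$ along the section, so we also get a class
$$\xi=s^*\iota\in H^1(B;W),$$
which changes sign when the disc is reflected. Classes of odd cohomological degree and odd exterior degree, such as $\iota$, $\xi$ and $\tau$, commute with each other.

For a bundle of closed \emph{oriented} surfaces with a framed section, let $H$ be the local system $H_1(F;\QQ)$. Let $\iota\in H^1(E,s(B);\pi^*H)$ be the unique class restricting to the identity of $H$ on the fibers. Then $\omega=\pi_!(\iota^2)\in H^0(B;\bigwedge^2H)$ is a non-zero multiple of the symplectic form. Up to a scalar, $\tau=\pi_!(\iota^3)$ is the extended Johnson class studied in \cite{KM96,Mor03}.

\begin{lem}\label{sum}
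Let $E$ be the fiberwise connected sum of $E_1$ and $E_2$ along framed sections, where $E_1$ has non-orientable fibers.

{\rm (a)} If $E_2=B\times\RP$, then $\tau$ is the image of $\tau_1$ under $W_1\to W$.

{\rm (b)} If $E_2$ is oriented, then $W=W_1\oplus H$ and $\tau=\tau_1+3\,\xi_1\omega+\tau_2$.
\end{lem}

\begin{proof}
The system $\OO$ descends along the fiberwise pinch map $E\to E_1\vee_BE_2$. The pinched circle is null-homologous with coefficients in $\OO$, so this map is an isomorphism on $H_1(-;\OO)$ of the fibers. Hence $\iota$ is pulled back from the analogous class $\bar\iota$ on the wedge, and $\tau$ is the sum of the fiber integrals of $\bar\iota^{\,3}$ over $E_1$ and over $E_2$. The restriction of $\bar\iota$ to $E_1$ is the image of $\iota_1$.

In case (a), the restriction to $E_2$ is zero, because $H^0(\RP;\OO)$ and $H^1(\RP;\OO)$ vanish. In case (b), it restricts to the inclusion of $H$ on the fibers and to $\xi_1$ on the section, so it equals $\iota_2+\xi_1$. Expanding $(\iota_2+\xi_1)^3$ and integrating gives the formula.
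\end{proof}

Let $\Gamma_{3,1}$ be the mapping class group of the oriented surface of genus 3 with one boundary component. The next lemma is an instance of the contraction formulas of Kawazumi and Morita \cite{KM96}. We include the computation.

\begin{lem}\label{genus3}
The class $\tau^2\in H^2(\Gamma_{3,1};\bigwedge^6H)\cong H^2(\Gamma_{3,1};\QQ)$ is non-zero.
\end{lem}

\begin{proof}
Let $E\to B\Gamma_{3,1}$ be the universal bundle with its framed section. Let $x,y$ be the two pull-backs of $\iota$ to $E\times_BE$, so that $\tau^2$ is the fiber integral of $x^3y^3$.

Let $e$ be the vertical Euler class. Let $\Delta$, $\theta_1$, $\theta_2$ be the classes dual to the diagonal and to the section in each factor. Write $\langle\ ,\ \rangle$ for the cup product followed by the intersection pairing. With the appropriate sign for that pairing,
$$\langle x,y\rangle=\Delta-\theta_1-\theta_2$$
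(see \cite{Mor89}). Indeed, the two sides agree on the fibers and vanish on $s(B)\times_BE$ and $E\times_Bs(B)$, and the fiber has no cohomology below degree 2 relative to these subspaces. Restricting to the diagonal gives
$$\langle x,x\rangle=e_1-2\theta_1,\qquad\langle y,y\rangle=e_2-2\theta_2 .$$
The section has trivial normal bundle, so $\theta_j^2=\theta_je_j=0$. Moreover $\Delta^2=\Delta e_1=\Delta e_2$ and $\Delta\theta_1=\Delta\theta_2$. These relations give
$$\langle x,y\rangle^3=\langle x,x\rangle\langle x,y\rangle\langle y,y\rangle=\Delta e_1^2 ,$$
whose fiber integral is $\kappa_1=\pi_!(e^2)$.

The cube of the symplectic form is a volume form on $H$. So there is a constant $c\ne0$ such that $z^6=c\langle z,z\rangle^3$ for every degree one class $z$ with coefficients in $H$. Take $z=ax+by$ and compare the coefficients of $a^3b^3$:
$$20\,x^3y^3=c\,\big(8\langle x,y\rangle^3+12\langle x,x\rangle\langle x,y\rangle\langle y,y\rangle\big).$$
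Thus $\tau^2=c\,\kappa_1$.

By Meyer \cite{Mey73}, there are genus 3 surface bundles over surfaces with non-zero signature, so $\kappa_1\neq0$ in $H^2(\Gamma_3;\QQ)$. The fiber of $B\Gamma_{3,1}\to B\Gamma_3$ is the unit tangent bundle of the surface, whose first rational cohomology has no non-zero invariants. So $H^2(\Gamma_3;\QQ)\to H^2(\Gamma_{3,1};\QQ)$ is injective.
\end{proof}

\begin{prop}\label{nonzero}
{\rm (a)} For every $i\ge0$, the class $\tau^i\in H^i(\M_{3i+1,1};\det W)$ is non-zero.

{\rm (b)} For every odd $i$, the class $\xi\tau^{i-1}\in H^i(\M_{3i-1,1};\det W)$ is non-zero.
\end{prop}

\begin{proof}
It suffices to find bundles with framed sections on which these classes are non-zero. The disc of a framed section contains two disjoint smaller discs, so we can form connected sums and still retain a framed section.

For $i=0$, take $\RP$ over a point. For $i=1$, let $K$ be the Klein bottle. The space $H_1(K;\OO)\cong\QQ$ is spanned by a non-separating two-sided circle $\gamma$. Give the trivial bundle $S^1\times K\to S^1$ a framed section which travels once around $\gamma$. Then $\xi$ evaluates to $[\gamma]\neq0$ on $S^1$, which proves (b) for $i=1$. Now take the connected sum with a trivial torus bundle. Here $W_1$ and $H$ have ranks 1 and 2, so $\tau_1=\tau_2=0$. Lemma~\ref{sum}(b) gives $\tau=3\xi_1\omega\ne0$, which proves (a) for $i=1$.

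To pass from $i$ to $i+2$, let $E_1\to B_1$ be a bundle as required for $i$, and let $E_2$ be the universal bundle over $B_2=B\Gamma_{3,1}$. Pull both back to $B_1\times B_2$ and form their connected sum, which raises the genus by 6. Then
$$\tau=(\tau_1+3\xi_1\omega)+\tau_2 .$$
The first summand has degree zero on $B_2$, and $\tau_2$ has degree zero on $B_1$. Also $\omega\tau_2^2=0$, as $\bigwedge^8H=0$. So in case (a), the K\"unneth component of $\tau^{i+2}$ of bidegree $(i,2)$ is $\binom{i+2}2\,\tau_1^i\times\tau_2^2$. In case (b), we keep the framed section in $E_1$, and the corresponding component of $\xi\tau^{i+1}$ is $\binom{i+1}2\,\xi_1\tau_1^{i-1}\times\tau_2^2$. Both are non-zero by Lemma~\ref{genus3}.
\end{proof}

\subsection{Sharpness}

Let $f$ be one of the maps $\al,\beta,\delta$, and write $H_*(f;-)$ for its relative homology. We use the following implication:
\begin{equation}\label{mod2}
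H^d(f;\det W)\ne0\quad\Longrightarrow\quad H_d(f;\FF_2)\ne0 .
\end{equation}
To prove it, let $L\cong\Z$ be a lattice in $\det W$. The groups $H_*(f;L)$ are finitely generated, because the mapping class groups are virtually of finite type \cite{Iva87}. If $H^d(f;\det W)\neq0$, then $H_d(f;L)$ has positive rank, so $H_d(f;L/2)\neq0$. Finally, $L/2$ is the trivial module $\FF_2$.

\begin{proof}[End of the proof of Theorem~\ref{integral}]
Consider $\al:\M_{3i,1}\to\M_{3i+1,1}$. By Lemma~\ref{sum}(a), the class $\al^*(\tau^i)$ is the image of a class with coefficients in $\bigwedge^{3i}W_1$. This module is zero, since $W_1$ has rank $3i-1$. But $\tau^i\neq0$ by Proposition~\ref{nonzero}(a), so $H^i(\al;\det W)\ne0$. By \eqref{mod2}, $H_i(\al;\FF_2)\neq0$. We proved in Section~4 that $H_{i-1}(\al;\Z)=0$. Hence
$$H_i(\M_{3i+1,1},\M_{3i,1};\Z)\neq0 .$$
Using $\beta$ and $\delta$ at a boundary interval away from the added crosscap, this group is a retract of $H_i(\M_{3i+1,r},\M_{3i,r};\Z)$ for every $r\ge1$. The latter is finitely generated, and it vanishes after inverting 2 by Theorem~\ref{main}(1). So it is a non-zero finite 2-group, which completes part (1).

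For the last assertion of the theorem, let $i\ge3$ be odd and $n=3i-1$. The universal bundle over $B\M_{n,2}$ has two framed sections. They give classes $\xi$ and $\xi'$, which we orient so that they agree on the image of $\beta$. Then $\beta^*$ kills $(\xi-\xi')\tau^{i-1}$. This class is non-zero: take a bundle with $\xi\tau^{i-1}\ne0$, choose two discs inside its framed section, and reflect the second, so that $\xi'=-\xi$. Hence $H^i(\beta;\det W)\neq0$.

Next, reflecting the framed section changes the sign of the non-zero class $\xi\tau^{i-1}$ without changing the underlying bundle of closed surfaces. So this class is not pulled back from $\M_{n,0}$, and $H^{i+1}(\delta;\det W)\neq0$.

By \eqref{mod2}, in genus $3i-1$ both $\beta$ and $\delta$ have non-zero relative integral homology in some degree at most $i+1$. Since $i$ can be arbitrarily large, no slope less than 3 is possible.
\end{proof}

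We end with the lower bound on the slope away from 2, which is a direct consequence of Morita's theorem.

\begin{prop}\label{rational}
For all $k,r\ge1$, the map $H^{4k}(\M_\infty;\QQ)\to H^{4k}(\M_{6k,r};\QQ)$ is not injective. In particular, Theorem~\ref{main} does not hold with any slope less than $3/2$.
\end{prop}

\begin{proof}
The fiberwise orientation cover of a bundle with fiber $S_{6k,0}$ is a bundle of oriented surfaces of genus $g=6k-1$. Its Mumford--Morita--Miller classes satisfy $\kappa_{2j}=2\zeta_j$. Rationally they also satisfy $\kappa_{2j+1}=0$, because the deck transformation reverses the orientation of the fibers.

Morita \cite{Mor03} proved that in genus $g$ every $\kappa_j$ is rationally a polynomial in $\kappa_1,\dots,\kappa_{\lfloor g/3\rfloor}$. Here $\lfloor g/3\rfloor=2k-1$. So $\zeta_k$ is a polynomial in $\zeta_1,\dots,\zeta_{k-1}$ on $\M_{6k,0}$, and hence on $\M_{6k,r}$. No such relation holds in $H^*(\M_\infty;\QQ)=\QQ[\zeta_1,\zeta_2,\dots]$.
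\end{proof}

\end{document}
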